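\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,hyperref}

\let\epsilon=\varepsilon
\let\phi=\varphi
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\RP{\R\mathrm P}
\def\kk{\Bbbk}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\Sky{\mathfrak S}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\Int}{\mathop{\mathrm{int}}\nolimits}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{{\Alph{mainthm}}}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}

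\begin{document}

\title{The Low conjectures for arbitrary Cauchy surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Legendrian Low conjecture says that causally related events in a globally
hyperbolic spacetime have Legendrian linked skies. It is known unless the Cauchy
surface is covered by a closed manifold with the cohomology ring of a compact rank one
symmetric space. We prove a version with no hypothesis on the Cauchy surface: the skies
are linked unless the causal curves between the two events form a cohomological
skeleton of the space of all paths. We deduce that the conjecture holds for a dense set
of spacetimes, in the sense of convergence of causal relations, over every closed
$m$-manifold other than homotopy space forms with fundamental group of order at
most $2m+2$. Over a sphere it fails for every spacetime. In dimension $2+1$ we find all
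globally hyperbolic spacetimes satisfying Low's original conjecture.
\end{abstract}

\maketitle

\subsection{Introduction}
The light rays of a globally hyperbolic spacetime $X^{m+1}$, $m\ge2$, form a contact
manifold $\mathfrak N$ isomorphic to $ST^*M$, where $M$ is a Cauchy surface.
The rays through an event $x$ make up a Legendrian sphere $\Sky_x$, the {\it sky\/} of~$x$.
Two skies are {\it Legendrian\/} (respectively, {\it topologically\/}) {\it unlinked\/}
if they are disjoint and a Legendrian (respectively, smooth) isotopy of links takes them
to two fibres of $ST^*M$. Otherwise they are {\it linked}.
Causally unrelated events have unlinked skies~\cite[Lemma 4.3]{CN1}.
Let us say that $X$ has the {\it Legendrian Low property\/} if the skies of any two
causally related events are Legendrian linked, and the {\it Low property\/} if they
are topologically linked.

Settling conjectures of Low~\cite{Low} and Nat\'ario and Tod~\cite{NT}, Chernov and
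Nemirovski~\cite{CN1} established the Legendrian Low property when $M$ is covered by an open
subset of $\R^m$, and the Low property when $M$ is covered by $\R^2$.
They extended the first result to all $M$ with non-compact universal
cover~$\wt M$ in~\cite[Theorem 10.4]{CN2}. Chernov~\cite{C1} then used the contact
Bott--Samelson theorem of Frauenfelder, Labrousse, and Schlenk~\cite{FLS} to treat all $M$
except those for which $\wt M$ is closed and has the integral cohomology ring of a compact rank one
symmetric space. These {\it exceptional\/} manifolds include $S^3$ and all its quotients.
Over them the property can fail, and it does fail whenever all light rays from one
event meet again at another~\cite[Example 10.5]{CN2}, \cite{C2}.
For non-refocussing spacetimes, Chernov and Rudyak~\cite{CR} ruled out
unlinking isotopies that consist of skies.

Our first result makes no assumption on $M$. For $y\in J^+(x)$, let $\cC(x,y)$ be the
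space of causal curves from $x$ to~$y$. Projection to $M$ embeds it in the space $\Omega$
of all paths between the projections of $x$ and $y$. For a homotopy class of paths $\alpha$,
denote by $\Omega_\alpha$ the corresponding component and put $\cC_\alpha=\cC(x,y)\cap\Omega_\alpha$.

\begin{mainthm}[Arbitrary Cauchy surfaces]
\label{thma}
Let $X$ be a globally hyperbolic spacetime of dimension $m+1\ge3$. Suppose that $y\in J^+(x)$
and that $\Sky_x$ and $\Sky_y$ are Legendrian unlinked. Then for every field $\kk$ there is
an integer $e\ge0$ such that, for every class $\alpha$, the restriction map
$$
H^j(\Omega_\alpha;\kk)\longrightarrow H^j(\cC_\alpha;\kk)
$$
is bijective for $j\le e+m-2$, and $H^j(\cC_\alpha;\kk)=0$ for $j>e$.
\end{mainthm}

In particular, the skies are linked as soon as one homotopy class contains no causal curve, or
its causal curves form a disconnected set. For the static spacetimes over round space forms,
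the condition in Theorem~\ref{thma} is also sufficient, see Example~\ref{round}.
In general it is so restrictive that it can be violated for all pairs of events at once
while hardly changing the causal relation.

\begin{mainthm}[Density]
\label{thmb}
Let $M$ be a closed manifold of dimension $m\ge2$. Assume that $\wt M$ is not a homotopy sphere
or that $|\pi_1(M)|>2m+2$. For every smooth family of Riemann metrics $g_t$, $t\in[t_-,t_+]$,
on $M$ and every $\epsilon>0$, there is a smooth family $g'_t$ such that
\begin{itemize}
\item[a)] $(M\times(t_-,t_+),\,g'_t-dt^2)$ has the Legendrian Low property\/{\rm;}
\item[b)] if $(q,t)\in J^+(x)$ for one of the two Lorentz metrics and $t+\epsilon<t_+$,
then $(q,t+\epsilon)\in J^+(x)$ for the other.
\end{itemize}
If $g_t$ is independent of $t$, then $g'_t$ can be chosen independent of $t$ so that\/ {\rm a)} and\/ {\rm b)}
hold on all of $M\times\R$. In that case the bound $2m+2$ can be replaced by $2m+1$.
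\end{mainthm}

Up to a conformal factor, every globally hyperbolic spacetime with compact Cauchy surface is exhausted
by slabs of this form. The theorem applies to complex and quaternionic projective spaces of
projective dimension at least two, to the Cayley plane, and to every closed $3$-manifold whose
fundamental group has more than eight elements. The family $g'_t$ is $C^\infty$-close to $g_t$
outside finitely many arbitrarily small balls. It cannot in general be $C^\infty$-close everywhere,
because an unlinked pair of skies survives small perturbations.

Some exceptions in Theorem~\ref{thmb} are unavoidable.

\begin{mainthm}[Spheres and projective spaces]
\label{thmc}
Let $M$ be a manifold of dimension $m\ge2$.
\begin{itemize}
\item[a)] If $M$ is not a homotopy sphere, then some spacetime with Cauchy surface $M$ has the
Legendrian Low property. If $M$ is a homotopy sphere and $m\ne4$, or if $M=S^4$, then no such spacetime has it.
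\item[b)] A spacetime with Cauchy surface $\RP^m$, $m\ne3$, has the Legendrian Low property if and only if
no two of its events are joined by non-homotopic causal curves.
\end{itemize}
\end{mainthm}

Together with~\cite[Theorem B]{CN1}, this leads to a complete answer in the dimension considered by Low.

\begin{mainthm}[Low's conjecture in dimension $2+1$]
\label{thmd}
For a globally hyperbolic $(2+1)$-dimensional spacetime with Cauchy surface $M$, the Low property
and the Legendrian Low property are equivalent. They fail exactly in two cases\/{\rm:} when $M=S^2$, and when
$M=\RP^2$ and some two events are joined by non-homotopic causal curves.
\end{mainthm}

We do not settle the conjecture that {\it every\/} globally hyperbolic metric has the Legendrian Low property
when $X$ admits no refocussing one (\cite{CN1}, \cite{C2}; see~\cite{Ba} for recent work on refocussing),
nor its variant for $Y^x_\ell$-metrics in~\cite{C1}. We also do not decide whether density holds
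for the remaining space forms with small fundamental group, such as $\RP^3$.

The proof of Theorem~\ref{thma} is a version of the Bott--Samelson argument~\cite[Chapter 7]{Be}.
It uses the sheaf quantisation of Guillermou, Kashiwara, and Schapira~\cite{GKS}, who were the first to apply
sheaves to non-negative Legendrian isotopies. Sheaves on spacetimes were studied by Jubin and
Schapira~\cite{JS}, and the Morse theory of causal curves goes back to Uhlenbeck~\cite{U}.
The genericity argument for Theorem~\ref{thmb} follows an idea of Bernard and Contreras~\cite{BC}.
The first step in the proof of Theorem~\ref{thmc}\,b) is modelled on Klingenberg's lemma about the
nearest cut point.

\smallskip
\noindent
{\bf Contents of the paper.}
Lorentzian background is collected in \S\ref{lorentz}. In \S\ref{fixed} an unlinking isotopy is modified so that one
component stays fixed. Sheaves are introduced in \S\S\ref{sheaves}--\ref{causalsheaf}, and Theorem~\ref{thma} is proved
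in~\S\ref{proofa}. Theorem~\ref{thmb} takes up \S\S\ref{generic}--\ref{proofb}, and
Theorems~\ref{thmc} and~\ref{thmd} are proved in \S\S\ref{proofc}--\ref{proofd}.
A consequence for observers is given in~\S\ref{physics}.

\smallskip
\noindent
{\bf Conventions.}
Spacetimes are globally hyperbolic. Cauchy surfaces are smooth, spacelike, and connected.
Spaces of curves carry the uniform topology. Cohomology is sheaf (\v Cech) cohomology with
coefficients in~$\kk$. The fibre of $ST^*M$ over $q$ is denoted by $F_q$.

\subsection{Lorentz geometry: notation and standard facts}
\label{lorentz}
By~\cite{BS}, we may write $X$ as the product of $M$ and an open interval so that the slices $M_t$ are Cauchy surfaces
and the metric is conformal to $g_t-dt^2$. All our notions are conformally invariant, so we take the metric to
be $g_t-dt^2$. A causal curve from $x=(p,s)$ to $y=(q,t)$ is then a Lipschitz path $\gamma:[s,t]\to M$ from $p$ to $q$
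with $|\dot\gamma(\sigma)|_{g_\sigma}\le1$ almost everywhere. Constant paths are causal, so a causal curve may
wait. When curves defined on different time intervals are compared, they are linearly reparameterised by $[0,1]$.

Light rays are the projected trajectories of the Hamiltonian $|\xi|_{g_t}$ on $T^*M\setminus0$.
Recording the direction of $\xi$ at time $t$ identifies $\mathfrak N$ with $ST^*M_t$, and takes $\Sky_{(q,t)}$ to $F_q$.
We use the following facts for compact $M$ and compact ranges of time, see~\cite{BEE}.

\begin{itemize}
\item[(L1)] The relation $J^+$ is closed and the relation $I^+$ is open. If $y\in J^+(x)\setminus I^+(x)$, then every causal
curve from $x$ to $y$ is a light ray with no point conjugate to $x$ before~$y$.
\item[(L2)] Let $x=(p,s)$ and let $t-s>0$ be small. The part of $J^+(x)$ up to time $t$ lies in a convex normal
neighbourhood. The set $J^+(x)\cap M_t$ is a smooth ball depending smoothly on $x$, its interior lies in $I^+(x)$,
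and $\Sky_x$ is the outward conormal of its boundary. The same holds for the past, with the inward conormal.
\item[(L3)] If $W\subset M_t$ is a compact domain with smooth boundary, then a light ray leaving $\partial W$ along the
outward normal stays outside $I^+(W)$ for a short time.
\end{itemize}

\subsection{Unlinking with one component fixed}
\label{fixed}

\begin{lem}
\label{fix}
If a Legendrian link $\Lambda\sqcup F_q\subset ST^*M$ is Legendrian isotopic to a pair of fibres,
then $\Lambda$ is Legendrian isotopic to a fibre in the complement of~$F_q$.
\end{lem}

\begin{proof}
Legendrian isotopies extend to contact isotopies~\cite[Theorem 2.6.2]{Ge}. Hence there are a point $z\neq q$ and a
co-orientation preserving contactomorphism $\Psi$ with $\Psi(F_q)=F_q$ and $\Psi(F_z)=\Lambda$.
Moving $z$ in $M\setminus\{q\}$ moves $\Lambda$ in the complement of $F_q$.

Choose a chart $\R^m\subset M$ centred at $q$. The hodograph transformation~\cite[\S6]{CN1} identifies
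$ST^*\R^m$ with the $1$-jet bundle of $S^{m-1}$. It takes $F_q$ to the zero section and $F_{\epsilon v}$ to the
$1$-jet graph of $\epsilon\ell$, where $v\ne0$ and $\ell=\langle v,\cdot\rangle$.
A $1$-jet graph misses the zero section if and only if $0$ is a regular value of the function.

For small $\epsilon$, the Legendrian $\Psi(F_{\epsilon v})$ is the $1$-jet graph of a function $f_\epsilon$.
Here $f_0=0$, and $\partial_\epsilon f_\epsilon|_{\epsilon=0}$ is the value of the contact form on the velocity of this isotopy.
It is therefore the product of a positive function and $\ell\circ\Psi^{-1}|_{F_q}$.
Consequently, for small $\epsilon>0$, the set $\{f_\epsilon\ge0\}$ is a smoothly embedded closed disc and $0$ is a regular
value. By the disc theorem, an isotopy of $S^{m-1}$ takes this disc to $\{\ell\ge0\}$.
Transport $f_\epsilon$ by that isotopy and then join it to $\ell$ by a linear homotopy.
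Zero remains a regular value throughout, and the graph of $\ell$ is the fibre $F_v$.
\end{proof}

\subsection{Sheaves and Legendrian isotopies}
\label{sheaves}
Let $N$ be a closed manifold. By a sheaf we mean an object of the bounded below derived category of sheaves
of $\kk$-vector spaces. For a Legendrian $\Lambda\subset ST^*N$, let $\wh\Lambda\subset T^*N\setminus0$ consist of the
negatives of the covectors representing its points. We say that $\cF$ is {\it simple along\/} $\Lambda$ if it is bounded,
its microsupport lies in the union of $\wh\Lambda$ and the zero section, and it is simple along $\wh\Lambda$
in the sense of~\cite[\S7.5]{KS}. The skyscraper $\kk_p$ is simple along $F_p$. We need three facts.

\begin{itemize}
\item[(S1)] If $\cF$ is simple along $\Lambda$, its cohomology sheaves are locally constant off the projection
of $\Lambda$~\cite[Proposition 5.4.5]{KS}. If moreover $\Lambda=F_z$, and $f$ is a function with $f(z)=0$ and $df(z)\ne0$,
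then $(R\Gamma_{\{f\ge0\}}\cF)_z$ has one-dimensional total cohomology. This is the definition of simplicity.

\item[(S2)] Let $Z\subset N\times N$ be a closed domain with smooth boundary whose inward conormal bundle is
$\{(v,\xi;u,-\zeta)\mid(v,\xi)=\Phi(u,\zeta)\}$ for a homogeneous symplectomorphism $\Phi$ of $T^*N\setminus0$.
If $\cF$ is simple along $\Lambda$ and $\Phi(\wh\Lambda)=\wh{\Lambda'}$, then the convolution $\kk_Z\circ\cF$ is simple
along $\Lambda'$~\cite[\S\S7.1--7.2 and Theorem 7.5.11]{KS}.

\item[(S3)] Let $\{\Lambda_\sigma\}_{\sigma\in[0,1]}$ be an isotopy of closed connected Legendrians, and let $\cF$ be simple
along $\Lambda_0$. Then there is a bounded sheaf $\cG$ on $N\times[0,1]$ with $\cG_0=\cF$ whose slices $\cG_\sigma$ are
simple along $\Lambda_\sigma$. Its cohomology sheaves are locally constant off the trace of the projections of the $\Lambda_\sigma$,
and the restrictions $R\Gamma(N\times[0,1],\cG)\to R\Gamma(N,\cG_\sigma)$ are isomorphisms.
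\end{itemize}

To obtain (S3), extend the isotopy to a homogeneous Hamiltonian isotopy and apply \cite[Theorem 3.7 and Proposition 3.12]{GKS}.
Off the zero section, the microsupport of $\cG$ lies in the connected Lagrangian swept out by the $\wh\Lambda_\sigma$.
Simplicity propagates along this Lagrangian and passes to the slices~\cite[\S7.5]{KS}.
The Lagrangian contains no multiple of $d\sigma$, which gives the statement on sections~\cite[Propositions 5.4.4 and 5.4.5]{KS}.

\begin{lem}
\label{structure}
Let $N$ be closed and simply connected, of dimension $m\ge2$. Let $\cH$ be simple along $F_z$ with $R\Gamma(N,\cH)=\kk$.
Denote by $V^*$ the cohomology of its stalk at a point other than $z$. Suppose that $V^*\neq0$ and that its top
non-zero degree $e$ is non-negative. Then there is a distinguished triangle
$$
\cL\longrightarrow\cH\longrightarrow\kk_z[-k]\overset{+1}{\longrightarrow},\qquad k=e+m-1,
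$$
in which $\cL$ is bounded and has constant cohomology sheaves.
\end{lem}

\begin{proof}
The manifold $U=N\setminus\{z\}$ is simply connected, so the cohomology sheaves of $\cH|_U$ are constant.
Since $U$ is orientable, the top term of the hypercohomology spectral sequence gives $H_c^{e+m}(U,\cH)=V^e$.
As $k\ge1$, the outer terms of the exact sequence
$$
H^k(N,\cH)\to H^k(\cH_z)\to H_c^{k+1}(U,\cH)\to H^{k+1}(N,\cH)
$$
vanish. Thus $H^k(\cH_z)\cong V^e\ne0$.

Put $\mu=(R\Gamma_{\{f\ge0\}}\cH)_z$ as in (S1). The set $\{f<0\}$ meets small balls about $z$ in contractible subsets of $U$,
so there is a long exact sequence
$$
\cdots\to H^j(\mu)\to H^j(\cH_z)\to V^j\to H^{j+1}(\mu)\to\cdots.
$$
We have $V^k=0$ because $k>e$. Hence $H^k(\mu)$ surjects onto $H^k(\cH_z)\neq0$. The total cohomology of $\mu$ is
one-dimensional, so it lies in degree $k$ and this surjection is bijective. It follows that $H^j(\cH_z)\to V^j$ is bijective for all
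$j\ne k$. The $j$-th cohomology sheaf of $\cH$ is therefore constant with stalk $V^j$ for $j\ne k$, and is $\kk_z$ for $j=k$.
Take $\cL=\tau_{\le e}\cH$.
\end{proof}

\subsection{The sheaf of causal curves}
\label{causalsheaf}
Consider a spacetime with closed Cauchy surface $N$, an event $x=(p,s)$, and a time $t>s$.
Let $\cP$ be the compact space of all causal curves $[s,t]\to N$ starting at $p$, and let $\ev:\cP\to N$ be the endpoint map.
Define
$$
\cF=R\,\ev_*\kk_{\cP}.
$$

\begin{prop}
\label{sheaf}
The stalk of $\cF$ at $q$ computes $H^*(\cC(x,(q,t)))$, and $R\Gamma(N,\cF)=\kk$.
The sheaf $\cF$ is simple along $\Sky_x\subset ST^*N_t$.
\end{prop}

\begin{proof}
The first claim is proper base change. The second holds because $\cP$ is contractible: stop each curve earlier and earlier, and let it wait.

Choose a subdivision $s=t_0<\dots<t_n=t$ fine enough for (L2), and put
$$
Z_i=\{(v,u)\in N\times N\mid (v,t_i)\in J^+(u,t_{i-1})\}.
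$$
This is a domain with smooth boundary. Let $\Phi_i$ be the flow of $|\xi|_{g_\sigma}$ from time $t_{i-1}$ to time $t_i$.
Its graph, with the sign of the initial covector reversed, is a conic Lagrangian projecting onto $\partial Z_i$.
So it is the outward conormal bundle of $\partial Z_i$. Thus (S2) applies to $Z_i$ with the symplectomorphism $\zeta\mapsto-\Phi_i(-\zeta)$.
It shows that
$$
\cF'=\kk_{Z_n}\circ\dots\circ\kk_{Z_1}\circ\kk_p
$$
is simple along $\Phi_n\cdots\Phi_1(F_p)=\Sky_x$.

By the definition of convolution, $\cF'$ is the direct image of the constant sheaf on the space of chains
$$
\cP_n=\{(u_0,\dots,u_n)\mid u_0=p,\ (u_i,u_{i-1})\in Z_i\}
$$
under the projection to $u_n$. Evaluation at the times $t_i$ maps $\cP$ onto $\cP_n$. Each fibre is a product of spaces of causal
curves between two points of a convex normal neighbourhood. Such a space is contractible: replace a growing initial part of
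the curve by the causal geodesic with the same ends. By the Vietoris--Begle theorem, $\cF\cong\cF'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thma}}
\label{proofa}
By~\cite[Theorem 10.4]{CN2}, the manifold $N=\wt M$ is closed. Write $x=(p,s)$ and $y=(q,t)$, and fix a lift $\wt p$ of $p$.
The lifts $q_\alpha$ of $q$ are indexed by the homotopy classes of paths from $p$ to $q$.
Let $\cF$ be the sheaf of~\S\ref{causalsheaf} for the event $(\wt p,s)$ of the covering spacetime.
Its stalk at $q_\alpha$ computes $H^*(\cC_\alpha)$.

Lemma~\ref{fix} gives an isotopy of $\Sky_x\subset ST^*M_t$ to a fibre in the complement of~$F_q$.
Its lift takes the sky of $(\wt p,s)$ to a fibre $F_z\subset ST^*N$, and the projections of the intermediate Legendrians miss all
the~$q_\alpha$. Let $\cG$ be the sheaf provided by (S3), and let $\cG'$ be its direct image on~$N$.
The two restriction morphisms
$$
\cF\longleftarrow\cG'\longrightarrow\cG_1
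$$
induce isomorphisms on $R\Gamma$ and on the stalks at every~$q_\alpha$.

It follows that $R\Gamma(N,\cG_1)=\kk$ and that the stalk of $\cG_1$ away from $z$ computes $H^*(\cC_\alpha)$ for every $\alpha$.
Some $\cC_\alpha$ is non-empty, so Lemma~\ref{structure} applies to $\cG_1$. Let $e$, $k$, and $\cL\to\cG_1$ be as in that lemma.
Then $H^j(\cC_\alpha)=0$ for $j>e$. It remains to compare $\cC_\alpha$ with $\Omega_\alpha$.

The space of all continuous paths $[s,t]\to N$ starting at $\wt p$ is contractible, and its endpoint map is a fibre bundle.
Let $\cE$ be the derived direct image of the constant sheaf under this map. Its cohomology sheaves are constant, its stalk
at $q_\alpha$ computes $H^*(\Omega_\alpha)$, and $R\Gamma(N,\cE)=\kk$. Restriction to causal curves defines a morphism
$\rho:\cE\to\cF$, which is an isomorphism on $R\Gamma$.

The sheaf $\cL$ is a finite iterated extension of shifts of constant sheaves. Therefore any morphism that is an isomorphism on $R\Gamma$
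induces a bijection on $\Hom(\cL,\,\cdot\,)$. We can thus lift $\cL\to\cG_1$ to $\cG'$, compose with $\cG'\to\cF$, and lift the result
to a morphism $u:\cL\to\cE$. By construction:
\begin{itemize}
\item[a)] $\rho u$ is an isomorphism on the stalks at every $q_\alpha$;
\item[b)] the cone of $R\Gamma(u)$ is that of $R\Gamma(N,\cL)\to R\Gamma(N,\cG_1)$, namely $\kk[-k]$.
\end{itemize}
The cone of $u$ is bounded below and has constant cohomology sheaves. The lowest non-zero one contributes to $R\Gamma$ in
its own degree, so by b) that degree is~$k$. Hence $u$ is bijective on the cohomology of stalks in degrees $j<k$.
By a), so is $\rho$ at each $q_\alpha$. Since $k-1=e+m-2$, the theorem is proved.\qed

\begin{cor}
\label{criterion}
Let $y\in J^+(x)$. The skies of $x$ and $y$ are Legendrian linked in each of the following cases\/{\rm:}
\begin{itemize}
\item[a)] some $\cC_\alpha$ is empty\/{\rm;}
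\item[b)] some $\cC_\alpha$ is disconnected\/{\rm;}
\item[c)] $\wt M$ is not a homotopy sphere, and the restriction $H^j(\Omega)\to H^j(\cC(x,y))$ vanishes for all $j>0$ and all fields.
\end{itemize}
\end{cor}

\begin{proof}
Cases a) and b) are excluded by Theorem~\ref{thma} in degree zero. In case c) we may assume that $\wt M$ is closed.
Its first non-zero homotopy group then has degree $d$ with $2\le d\le m-1$. By the Hurewicz theorem,
$H^{d-1}(\Omega_\alpha)\ne0$ for a suitable field. If the skies were unlinked, this group would restrict injectively,
because $d-1\le m-2$.
\end{proof}

\begin{exm}
\label{round}
Let $M$ be a quotient of the unit sphere and $X=M\times\R$ the static spacetime over it. Let $x=(p,0)$ and $y=(q,t)$, $t>0$, have disjoint
skies. After a small shift of $q$, each class $\alpha$ contains exactly one geodesic with length in each interval $(j\pi,(j+1)\pi)$.
By the Morse theory of geodesics on the sphere, $\dim H^*(\cC_\alpha)$ is the number of these geodesics shorter than $t$.
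If this number is the same for all $\alpha$, then $t$ can be moved to a multiple of $\pi$ without meeting the length of a geodesic.
At that moment both skies are fibres. So here the condition of Theorem~\ref{thma} characterises the causally related
pairs with unlinked skies.\qed
\end{exm}

\subsection{Fastest rays of a generic metric}
\label{generic}
The two cases of Theorem~\ref{thmb} will be treated together. In the first, put $I=[t_-,t_+]$ and extend $g_t$ smoothly to all $t\in\R$
so that it is locally constant in $t$ for large~$|t|$. In the static case, put $I=\{0\}$. By translation invariance, it suffices
there to consider pairs whose earlier event has time~$0$. Set
$$
A=M\times I\times M,\qquad\nu=\dim A+1.
$$
Thus $\nu=2m+2$ in the first case and $\nu=2m+1$ in the static case. Fix an auxiliary Riemann metric $\bar g$ on $M$.
Distances between paths are uniform distances with respect to~$\bar g$.

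For $a=(p,s,q)\in A$, let $\tau(a)$ be the least $t$ such that $(q,t)\in J^+(p,s)$. This function is continuous.
A causal curve from $(p,s)$ to $(q,\tau(a))$ will be called a {\it fastest ray\/} for $a$. It is a light ray if $p\neq q$, and is constant if $p=q$.

We use the following theorem of Alberti, Ambrosio, and Cannarsa~\cite{AAC}. For a locally semiconcave function on an open subset of $\R^d$,
the set of points where the superdifferential has dimension at least $\nu$ is countably $(d-\nu)$-rectifiable.

\begin{lem}
\label{few}
For every $\eta>0$, there are arbitrarily $C^\infty$-small functions $\phi$ such that, for the family $e^{2\phi}g_t$,
no $a\in A$ has $\nu+1$ fastest rays at pairwise distances at least~$\eta$.
Here $\phi\in C_c^\infty(M\times\R)$ in the first case, and $\phi\in C^\infty(M)$ in the static case.
\end{lem}

\begin{proof}
Let $\phi$ vary in a finite-dimensional space $E$ of such functions, and regard $\tau$ as a function of $(a,\phi)$.
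Take a fastest ray $\gamma$ for $(a,\phi)$ with $p\ne q$. Deform the underlying immersed path in $M$ smoothly so that its ends follow $p$ and $q$,
and traverse the deformed path $\gamma(\theta)$ at the speed of light. Its arrival time is found by solving the scalar equation
$$
dt/d\theta=e^{\phi(\gamma(\theta),t)}\,|\gamma'(\theta)|_{g_t}.
$$
This gives a smooth function that majorises $\tau$ near $(a,\phi)$ and equals it at that point. The $C^2$-norms of these functions are
locally uniformly bounded, so $\tau$ is locally semiconcave on $\{p\ne q\}$. Each fastest ray thus provides a supergradient of~$\tau$.
Linearising the equation shows that its $E$-component has the form
$$
\ell_\gamma(\psi)=\int_s^{\tau}\psi(\gamma(t),t)\,w_\gamma(t)\,dt.
$$
The weight $w_\gamma$ is positive and depends continuously on $\gamma$ and $\phi$.

Two different fastest rays for the same $a$ meet in spacetime only at their ends, since otherwise there would be a fastest ray with a corner.
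In the static case the same is true of their projections to $M$. The functionals $\ell_\gamma$ of different fastest rays for $a$ are therefore
linearly independent on the space of all admissible~$\psi$.

For $\phi=0$, the tuples of $\nu+1$ fastest rays with a common $a\in A$ and pairwise distances at least $\eta$ form a $C^1$-compact set,
on which $p\ne q$. Hence $E$ can be chosen so that the functionals of each such tuple remain independent on~$E$.
For small $\phi\in E$, all such tuples are $C^1$-close to that compact set, so their functionals are independent on $E$ too.

If a pair $(a,\phi)$ with small $\phi$ has such a tuple, the superdifferential of $\tau$ there has dimension at least $\nu$.
These pairs lie in a countably rectifiable set of dimension $\dim A+\dim E-\nu=\dim E-1$. Its projection to $E$ has measure zero.
\end{proof}

Choose $\eta$ so that $4\nu\eta$ is less than the injectivity radius of $\bar g$, and replace $g_t$ by a family given by Lemma~\ref{few}.
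This changes $\tau$ arbitrarily little.

\begin{cor}
\label{shallow}
There is $\delta>0$ with the following property. If $x=(p,s)$ and $y=(q,t)$ satisfy $s\in I$ and $t\le\tau(p,s,q)+\delta$,
then $\cC(x,y)$ is covered by at most $\nu$ disjoint open subsets of $\Omega$, each of which is contractible within~$\Omega$.
\end{cor}

\begin{proof}
For each $a$, the fastest rays are covered by at most $\nu$ balls of radius $\eta$ in the space of paths.
Suppose that $a_i\to a$ and that $t_i-\tau(a_i)\to0$. Then any sequence of causal curves with the corresponding ends has a subsequence converging to a
fastest ray for~$a$. As $A$ is compact, there is $\delta>0$ such that each $\cC(x,y)$ in the statement is covered by at most $\nu$ open balls of radius $2\eta$.

Intersect these balls with $\Omega$ and merge those that overlap. The resulting open sets are disjoint and have diameter at most $4\nu\eta$.
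Pointwise geodesic interpolation contracts each of them, within $\Omega$, to any one of its members.
\end{proof}

\subsection{Proof of Theorem~\ref{thmb}}
\label{proofb}
Corollary~\ref{shallow} will take care of the events $y$ close to the boundary of $J^+(x)$. For the others we insert small traps in $M$.
A causal curve can spend its spare time circling in a trap, and is then left with too little time to unwind.

\smallskip
\noindent
{\it The model trap.}
In the closed unit ball $B\subset\R^m$, choose an embedded circle $c\subset\Int B$ and an arc $c'$ from $\partial B$ to $c$ that meets $c$
only at its end and is not tangent to it. Choose a smooth map $\psi:B\to\C$ that takes $c$ diffeomorphically onto the unit circle and
equals $1$ on $c'$ and outside a compact set $K\subset\Int B$. Define
$$
\omega=\frac{\chi(|\psi|)}{2\pi}\,d\arg\psi,\qquad f=f_0(|\psi|),\qquad\mu=\mu_0(|\psi|),
$$
where $\chi$, $f_0$, and $\mu_0$ are smooth functions such that
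\begin{itemize}
\item $\chi=0$ near $0$, and $\chi=1$ on $[1/4,\infty)$;
\item $f_0=5$ on $[0,1/4]$, and $f_0=0$ on $[1/2,\infty)$;
\item $\mu_0\ge1$, $\mu_0=2$ on $[0,1/2]$, and $\mu_0(1)=1$.
\end{itemize}
Let $h_0$ be a non-negative symmetric tensor whose only null vectors are those tangent to~$c$. For small $\kappa>0$,
$$
h=\mu\,\omega^2+2\,df^2+\kappa h_0
$$
is a Riemann metric on $B$ for which $c'$ has length at most~$1$. The circle $c$ has length $1$, and $\int_c\omega=1$ for a suitable orientation.
Since $\mu=2$ wherever $df\ne0$, we have
\begin{equation}
\label{calibration}
|v|_h\ge|\omega(v)|+|df(v)|\qquad\text{for all }v\in TB.
\end{equation}
Let $C$ be the diameter of $(B,h)$.

\smallskip
\noindent
{\it The new metric.}
Choose $L$ with $g_t\le L^2\bar g$ for all $t$. Choose a set of $n$ points in $M$ such that every point of $M$ is within $\bar g$-distance
$\delta/4L$ of at least three of them. Next choose a small $\lambda>0$, and then $r\ll\lambda$. Identify the closed $\bar g$-ball $B_b$ of radius $r$
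about each chosen point $b$ with $B$ by the rescaled exponential map. For small $r$ these balls are disjoint, $g_t\le\lambda^2h$ on them,
and $\partial B_b$ can be crossed between any two of its points, along the boundary, in time $\lambda/2$. Put
$$
g'_t=(1-\beta)g_t+\beta\lambda^2h\quad\text{on each }B_b,\qquad g'_t=g_t\quad\text{elsewhere},
$$
where $\beta:B\to[0,1]$ equals $1$ on $K$ and vanishes near $\partial B$. Then $g'_t\ge g_t$ on $M$, and $g'_t\le\lambda^2h$ on the balls.
In the static case $g'_t$ is static. Primes will mark objects defined by~$g'_t$.

There is a constant $C_1$, independent of $\lambda$ and $r$, such that
\begin{equation}
\label{delay}
\tau\le\tau'\le\tau+C_1n\lambda\qquad\text{on }A.
\end{equation}
The first inequality is clear. For the second, follow the path of a fastest ray, replacing its part between the first entry into a ball
and the last exit from it by a path in that ball traversed in time $C\lambda$. This happens at most $n$ times. On the remaining pieces,
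a delay is multiplied by at most a fixed factor, by Gronwall's inequality. For small $\lambda$, estimate~(\ref{delay}) gives assertion b) of the theorem.

To prove a), let $x=(p,s)$ with $s\in I$, and let $y=(q,t)$ be in the causal future of $x$ for the new metric.

\smallskip
\noindent
{\it Case 1\/{\rm:} $t\le\tau(p,s,q)+\delta$.}
We have $\cC'(x,y)\subset\cC(x,y)$. By Corollary~\ref{shallow}, the set $\cC'(x,y)$ meets at most $\nu$ components of $\Omega$,
and all cohomology of $\Omega$ in positive degrees restricts to zero on it. By hypothesis, $|\pi_1(M)|>\nu$ or $\wt M$ is not a homotopy sphere.
The skies are linked by Corollary~\ref{criterion}\,a) or~c).

\smallskip
\noindent
{\it Case 2\/{\rm:} $t>\tau(p,s,q)+\delta$.}
Pick a centre $b$ within $\bar g$-distance $\delta/4L$ of $q$ such that $B_b$ contains neither $p$ nor $q$. For the new metric, let $t_{\rm in}$ be the
earliest time at which a causal curve from $x$ can reach $B_b$. Let $t_{\rm out}$ be the latest time at which a causal curve can leave $B_b$ and reach~$y$.
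By~(\ref{delay}) and the same detours through the balls,
$$
t_{\rm in}\le\tau(p,s,q)+\delta/4+C_1n\lambda,\qquad t_{\rm out}\ge t-\delta/4-Cn\lambda.
$$
Hence $t_{\rm out}-t_{\rm in}\ge4\lambda$ once $\lambda$ is small, uniformly in $x$ and $y$. Let $j\ge1$ be the integer with
\begin{equation}
\label{window}
(j+3)\lambda\le t_{\rm out}-t_{\rm in}<(j+4)\lambda.
\end{equation}

Extend $\omega$ and $f$ by zero, and $\psi$ by $1$, from this particular ball $B_b$ to $M$. The function $w(\gamma)=\int_\gamma\omega$
is continuous on $\cC'(x,y)$, because these curves are uniformly Lipschitz.

For $i=0$ and $i=j$, define a causal curve $\gamma_i$ as follows. It reaches $\partial B_b$ at time $t_{\rm in}$, moves along the boundary
to $c'$, follows $c'$, and goes $i$ times round~$c$. It then returns along $c'$, moves along the boundary, waits until $t_{\rm out}$, and proceeds to $y$.
The first inequality in~(\ref{window}) leaves enough time for this. The curves $\gamma_0$ and $\gamma_j$ lie in the same class $\alpha$, and $w(\gamma_i)=i$.

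Suppose that some $\gamma\in\cC'(x,y)$ has $w(\gamma)=j-\frac12$. It must meet $\{|\psi|<1/4\}$, since otherwise $w(\gamma)$ would be
the winding number of $\psi\circ\gamma$. So $\int_\gamma|df|\ge10$. All visits of $\gamma$ to $B_b$ occur between $t_{\rm in}$ and $t_{\rm out}$.
The forms $\omega$ and $df$ are supported in $K$, where $g'_t=\lambda^2h$. By~(\ref{calibration}),
$$
t_{\rm out}-t_{\rm in}\ge\lambda\int_\gamma\bigl(|\omega|+|df|\bigr)\ge\bigl(j-\tfrac12+10\bigr)\lambda,
$$
contrary to~(\ref{window}). Thus $w$ takes the values $0$ and $j$ on $\cC'_\alpha$ but omits $j-\frac12$.
So $\cC'_\alpha$ is disconnected, and the skies are linked by Corollary~\ref{criterion}\,b).\qed

\subsection{Proof of Theorem~\ref{thmc}}
\label{proofc}
a) Suppose that $M$ is not a homotopy sphere. If $M$ is non-compact, apply~\cite[Theorem 10.4]{CN2}.
Otherwise take a static slab $M\times(0,\epsilon)$ with $\epsilon$ less than the injectivity radius.
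Every non-empty $\cC(x,y)$ is then contractible within $\Omega$. Corollary~\ref{criterion}\,a) applies if $\pi_1(M)\ne1$,
and Corollary~\ref{criterion}\,c) applies if $\pi_1(M)=1$.

Now let $M$ be a homotopy sphere with $m\ne4$, or let $M=S^4$. The closure of the complement of a smooth ball in $M$ is then a smooth ball.
(This uses~\cite[\S9]{Mi} for $m\ge5$ and Perelman's theorem for $m=3$.) In any spacetime with Cauchy surface $M$, take $x=(q,s)$ and $y=(q,t)$
with $t-s>0$ small. By (L2), the sky of $x$ in $ST^*M_t$ is the outward conormal of a ball containing $q$ in its interior.
This is the inward conormal of the complementary ball. Shrinking that ball concentrically to its centre gives a Legendrian isotopy to a fibre
in the complement of $F_q=\Sky_y$. So these causally related events have unlinked skies.

\smallskip
b) If all causal curves with given ends are homotopic, the Legendrian Low property follows from Corollary~\ref{criterion}\,a).
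Conversely, suppose that $x=(p,s)$ is joined to some event by non-homotopic causal curves. We shall find an event in its future
whose sky is unlinked with $\Sky_x$.

\smallskip
\noindent
{\it Step 1\/{\rm:} the first contact.}
Let $x_1$ and $x_2$ be the lifts of $x$ to the double cover. The closed set $J^+(x_1)\cap J^+(x_2)$ is non-empty.
Let $\wt y_0$ be a point of it with the least time $t_0$. Then
\begin{equation}
\label{first}
I^+(x_1)\cap J^+(x_2)\ \text{ and }\ J^+(x_1)\cap I^+(x_2)\ \text{ contain no point of time}\le t_0.
\end{equation}
Indeed, one could move such a point slightly back along a causal curve and get an earlier common point.

Let $\gamma_i$ be any causal curve from $x_i$ to $\wt y_0$. By (L1) and~(\ref{first}), it is a light ray.
For small $\delta>0$, the ball $D_i=J^+(\gamma_i(t_0-\delta))\cap\wt M_{t_0}$ has $\wt y_0$ on its boundary, with outward normal $\dot\gamma_i(t_0)$.
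By~(\ref{first}), the interior of $D_2$ misses $J^+(x_1)$, which contains $D_1$. Hence $\dot\gamma_1(t_0)=-\dot\gamma_2(t_0)$.
Since the curves were arbitrary, both are unique.

Apply (L3) to $W=\wt M_{t_0}\setminus\Int D_2$, which contains $J^+(x_1)\cap\wt M_{t_0}$. It shows that $\gamma_1$ extends slightly beyond $\wt y_0$
to a point $y_1\notin I^+(x_1)$. In the same way $\gamma_2$ extends to $y_2\notin I^+(x_2)$.
By (L1), no point of $\gamma_i$ up to and including $\wt y_0$ is conjugate to~$x_i$.

Project to $X$, keeping the notation, and let $y_0=(q,t_0)$ be the image of $\wt y_0$. The rays $\gamma_1$ and $\gamma_2$ are not homotopic,
and they are the only causal curves from $x$ to~$y_0$. They meet only at their ends, as otherwise switching between them would give a third curve.

\smallskip
\noindent
{\it Step 2\/{\rm:} reduction to two balls.}
Put $S=M_{t_0-\delta}$ and $B_\epsilon=J^-(q,t_0+\epsilon)\cap S$. For small $|\epsilon|$ the spheres $\partial B_\epsilon$ are the regular level sets
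$\{u=\epsilon\}$ of a function $u$ defined near $\partial B_0$. The sky of $(q,t_0+\epsilon)$ in $ST^*S$ is the inward conormal of $\partial B_\epsilon$.
Let $b_i\in\partial B_0$ be the point where $\gamma_i$ meets $S$.

On $M\times[s+\delta,t_0-\delta]$, choose a causal vector field $\partial_t+v$, with $v$ tangent to the slices, that is tangent to $\gamma_1$ and $\gamma_2$.
Its flow gives diffeomorphisms $f_\sigma:M_\sigma\to S$. Let $\Lambda_\sigma\subset ST^*S$ be the image of $\Sky_x\subset ST^*M_\sigma$
under the lift of $f_\sigma$. Its projection to $S$ is parameterised by the map
$$
\pi_\sigma:\Sky_x\to S,\qquad\pi_\sigma(\gamma)=f_\sigma(\gamma(\sigma)).
$$
The Legendrian $\Lambda_{t_0-\delta}$ is the sky of $x$. The Legendrian $\Lambda_{s+\delta}$ is the outward conormal of the ball
$D=f_{s+\delta}(J^+(x)\cap M_{s+\delta})$.

A point of $B_0$ lying in $D$ or in the image of $\pi_\sigma$ yields a causal curve from $x$ to~$y_0$. Therefore
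$$
\pi_\sigma^{-1}(B_0)=\{\gamma_1,\gamma_2\},\qquad D\cap B_0=\{b_1,b_2\}.
$$
We claim that $u\circ\pi_\sigma$ has a non-degenerate minimum at each $\gamma_i$. The map $\pi_\sigma$ is an immersion there, because there are no conjugate points.
The ball $B^i=J^-(y_i)\cap S$ contains $B_0$ and touches it at $b_i$. This tangency is non-degenerate, since the nearby points $y_0$ and $y_i$ are not conjugate.
Near $\gamma_i$, the image of $\pi_\sigma$ avoids $\Int B^i$, because $y_i\notin I^+(x_i)$ in the cover. The claim follows by comparing Hessians.

By compactness in $\sigma$, a sufficiently small $\epsilon>0$ is not a critical value of any $u\circ\pi_\sigma$.
Hence no $\Lambda_\sigma$ meets the conormal of $\partial B_\epsilon$. So the link of the skies of $x$ and $(q,t_0+\epsilon)$ is Legendrian isotopic
to the link formed by the outward conormal of $D$ and the inward conormal of~$B_\epsilon$.

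\smallskip
\noindent
{\it Step 3\/{\rm:} comparison with the round metric.}
For small $\epsilon$, the boundaries of $D$ and $B_\epsilon$ are transverse, and $D\cap B_\epsilon$ consists of two small caps.
The rest of $D$ is a $1$-handle attached to~$B_\epsilon$. Its core closes up through $B_\epsilon$ to a loop homotopic to $\gamma_1\gamma_2^{-1}$,
which is not contractible. By the disc theorem and the uniqueness of tubular neighbourhoods, the pair $(D,B_\epsilon)$ is determined up to ambient isotopy by the
core, a properly embedded arc in the complement of an open ball in $\RP^m$. All such arcs are isotopic. For $m\ge4$ this follows from general position.
For $m=2$ it is the uniqueness of the essential arc in a M\"obius band.

The Legendrian isotopy class of our link is therefore independent of the spacetime. We compute it in the static spacetime over the round $\RP^m$.
There we may take $x=(p,0)$ and $y_0=(q,\pi/2)$, with $q$ at distance $\pi/2$ from~$p$. No light ray from $x$ meets $\{q\}\times(\pi/2,\pi]$,
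and at time $\pi$ the sky of $x$ is $F_p$. So the link is trivial.\qed

\begin{rem}
Only Step 3 uses $m\ne3$. In $\RP^3$ the core may be knotted, and we do not know whether the Legendrian link detects this.
\end{rem}

\subsection{Proof of Theorem~\ref{thmd}}
\label{proofd}
The Low property implies the Legendrian Low property. Both hold if $M\neq S^2,\RP^2$, by~\cite[Theorem B]{CN1}.
Both fail in the two listed cases, by Theorem~\ref{thmc}. It remains to prove the Low property when $M=\RP^2$ and
causal curves with the same ends are always homotopic.

Suppose that $y=(q,t)\in J^+(x)$ and that $\Sky_x\sqcup F_q\subset ST^*M_t$ is smoothly isotopic to a pair of fibres.
Then there is a diffeomorphism $\Psi$ isotopic to the identity with $\Psi(F_q)=F_q$ and $\Psi(F_z)=\Sky_x$.
As $z$ approaches $q$, both $F_z$ and $\Psi(F_z)$ become push-offs of $F_q$. The manifold $ST^*\RP^2$ is a rational homology sphere,
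so a push-off is determined, up to isotopy in the complement of $F_q$, by its rational linking number with $F_q$ when the two are oriented in parallel.
This number is preserved by $\Psi$. Hence $\Sky_x$ is smoothly isotopic to a fibre in the complement of~$F_q$.

In the double cover $\wt X$, choose lifts with $\wt y\in J^+(\wt x)$, and let $y'$ be the other lift of~$y$.
By assumption, $y'$ is causally unrelated to $\wt x$. The open set
$$
X'=\wt X\setminus\bigl(J^+(y')\cup J^-(y')\bigr)
$$
is causally convex. It is a globally hyperbolic spacetime with Cauchy surface $\wt M_t\setminus\{y'\}\cong\R^2$,
and its space of light rays is the complement of $\Sky_{y'}$. It contains $\wt x$ and $\wt y$, and they are causally related in~$X'$.
The isotopy constructed above lifts to an isotopy of $\Sky_{\wt x}$ to a fibre in the complement of $\Sky_{\wt y}\cup\Sky_{y'}$.
So $\wt x$ and $\wt y$ have topologically unlinked skies in $X'$, which contradicts~\cite[Theorem B]{CN1}.\qed

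\subsection{Application to relativity}
\label{physics}
Let an observer move along a past inextensible timelike curve that ends at $y\in J^+(x)$ and does not pass through~$x$.
Suppose that $\Sky_x$ and $\Sky_y$ are Legendrian unlinked. By Theorem~\ref{thma}, every lift of $y$ to the universal cover lies in the
causal future of a fixed lift $\wt x$. Every lift of the world line therefore crosses the boundary of $J^+(\wt x)$, and by (L1) it receives
a light ray from $\wt x$ at the crossing. The observer has thus already seen the event $x$ along at least $|\pi_1(M)|$ different light paths.
(Repeated sightings of an event are related to Legendrian links in another way by Nemirovski~\cite{N}.)

For instance, take a universe whose Cauchy surface is the Poincar\'e homology sphere, with an arbitrary globally hyperbolic metric.
An event that an observer has seen along at least one but fewer than $120$ light paths has its sky Legendrian linked with the observer's own.

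\end{document}
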